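\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb C}
\def\Rm{\operatorname{Rm}}
\def\Re{\operatorname{Re}}
\def\dist{\operatorname{dist}}
\def\sgn{\operatorname{sgn}}
\let\phi\varphi
\let\epsilon\varepsilon

\begin{document}

\title[Ricci-flat metrics which are differences of squares]
{Complete Ricci-flat metrics which are\\differences of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete Ricci-flat K\"ahler metric is flat if the
Hermitian kernel of a local potential has finite rank or has at most one
negative square. We deduce a curvature estimate, determine the complete
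Ricci-flat K\"ahler submanifolds of the finite-dimensional indefinite
complex space forms, and find all polynomial solutions of the complex
Monge--Amp\`ere equation which define complete metrics.
\end{abstract}

\maketitle

The polynomial $|z_1|^2+|z_2+z_1^2|^2$ is a plurisubharmonic solution of
the equation
\begin{equation}\label{MA}
\det\bigl[\partial^2u/\partial z_i\partial\bar z_j\bigr]=1 .
\end{equation}
It is not quadratic, but the K\"ahler metric which it defines is only the
Euclidean metric in other coordinates. Every plurisubharmonic solution of
\eqref{MA} which is smooth defines a Ricci-flat metric, and on $\C^n$ such
a metric can be complete without being flat \cite{Le,Li}. A question
usually attributed to Calabi asks whether a \emph{polynomial} solution must
define a flat metric. Now a real polynomial is a special case of a function
\begin{equation}\label{squares}
u=|f_1|^2+\dots+|f_p|^2-|f_{p+1}|^2-\dots-|f_{p+q}|^2
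\end{equation}
with holomorphic $f_a$. To say that a metric has the potential
\eqref{squares} is to say that $(f_1,\dots,f_{p+q})$ is an isometric
immersion into $\C^{p,q}$, that is, $\C^{p+q}$ with a Hermitian form of
signature $(p,q)$. We are thus led to a problem of Bernstein type: \emph{is
every complete Ricci-flat K\"ahler submanifold of $\C^{p,q}$ flat?}

The main result of this paper (Theorem \ref{main}) is that the answer is
yes, in all dimensions and signatures. Nothing is assumed about curvature
bounds, volume growth, topology or the growth of the $f_a$, and
\eqref{squares} need only hold on some open set. When $q=1$ we can also
allow $p=\infty$. Among the consequences are an interior curvature estimate
(Theorem \ref{estimate}), the answer to the polynomial question for complete
metrics (Corollary \ref{poly}), and the absence of complete Ricci-flat
submanifolds from the non-flat indefinite space forms
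(Theorem \ref{forms}). Completeness is used in an essential way. We do not
settle the polynomial question for incomplete metrics, nor the general case
$p=\infty$, $q\ge2$.

The answer was known when the normal bundle is definite. If $q=0$ it is
immediate from the Gauss equation, and Umehara \cite{U} proved that all
Einstein K\"ahler submanifolds of $\C^p$ are totally geodesic. If $p$ is the
dimension of the submanifold then completeness alone forces it to be affine
\cite{ANS,I}, as in the theorem of Cheng and Yau on maximal hypersurfaces
\cite{CY}. For arbitrary signature Loi and Mossa \cite{LM} showed that an
Einstein submanifold of $\C^{p,q}$, and even a K\"ahler--Ricci soliton, must
be Ricci-flat. The Ricci-flat case is therefore the one which remains. Here
the Gauss equation says only that the positive and negative parts of the
second fundamental form balance, and the Gauss map does not take its values
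in a bounded domain. The classical Liouville theorem for \eqref{MA}
\cite{RS} assumes bounds on second derivatives which we do not have.

Our proof has two steps. From a Wronskian of the $f_a$ we obtain a
polynomial in the curvature and its derivatives which is non-negative,
subharmonic and not identically zero. This prevents the curvature from
disappearing at infinity. We then take limits at infinity, split off a flat
factor and use induction on the dimension. Several ingredients are borrowed.
The Wronskian calculation is a version of the Pl\"ucker formulae for
associated curves \cite{G}. The continuation of immersions follows Calabi
\cite{Ca}, and the completion of a germ of a submanifold is modelled on work
of Hulin \cite{Hu1}. The splitting is a local form of the argument of
Cheeger and Gromoll \cite{CG}, and rescaling followed by reduction of
dimension is familiar from the Ricci flow \cite{Ha}.

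In this paper manifolds are connected, $n$ denotes complex dimension, and
K\"ahler metrics are positive definite unless we say otherwise. A
\emph{potential} for $g$ is a real function $u$ such that
$g_{i\bar j}=\partial_i\bar\partial_ju$. Ricci-flat K\"ahler metrics are
real analytic in holomorphic coordinates. We write $\Rm$ for the curvature
tensor, and we norm it so that $|\Rm|$ dominates the sectional curvatures.

A \emph{Pontryagin space} of index $\kappa$ is a Hilbert space $\Pi$,
possibly finite-dimensional, equipped with the form
$[a,b]=\langle(1-2P)a,b\rangle$, where $P$ is an orthogonal projection of
finite rank $\kappa$. We use two standard facts \cite{IKL}. First, a linear
bijection between dense subspaces of two Pontryagin spaces which preserves
the forms extends to an isomorphism of the spaces. Secondly, a
finite-dimensional subspace of $\Pi$ which contains a negative definite
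subspace of dimension $\kappa$ is non-degenerate, and its orthogonal
complement with respect to $[\cdot,\cdot]$ is positive definite. A
holomorphic map $F:M\to\Pi$ is an \emph{isometric immersion} if $[F,F]$ is a
potential for the metric of $M$. It is \emph{full} if the differences
$F(x)-F(y)$ span a dense subspace. By the identity theorem, $F$ is full if
and only if its restriction to any one non-empty open set is full.

\section{Rank and index of K\"ahler metrics}

Two examples show what changes when negative terms are allowed in
\eqref{squares}.

\begin{example}\label{null}
Let $f$ be any entire function on $\C^n$. Then $z\mapsto(z,f(z),f(z))$ is an
isometric immersion of flat $\C^n$ into $\C^{n+1,1}$. Thus a complete flat
submanifold need not be affine, and its coordinates can grow arbitrarily
fast.
\end{example}

\begin{example}\label{cosine}
On $\C$ let $u=2|z|^2+|\cos z|^2-|\sin z|^2$. The metric is
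$(2-\cos(2\Re z))|dz|^2$. It is complete, and its curvature is bounded and
takes both signs. This time the immersion is full, but its coordinates still
grow exponentially.
\end{example}

We need invariants which ignore the redundant terms of Example \ref{null}.

\begin{definition}\label{def}
Let $g$ be a real analytic K\"ahler metric on $M$, and choose a potential
$u$ and holomorphic coordinates near $x\in M$. Let $C(x)$ be the infinite
Hermitian matrix
$$
C(x)=\left[\frac{\partial^\alpha\bar\partial^\beta u(x)}
{\sqrt{\alpha!\,\beta!}}\right]_{|\alpha|,|\beta|\ge1}.
$$
The \emph{rank} of $g$ is the supremum of the ranks of the finite principal
submatrices of $C(x)$. The \emph{index} of $g$, or its number of
\emph{negative squares}, is the supremum of the numbers of their negative
eigenvalues.
\end{definition}

\noindent{\bf Notes.}
1. Rank and index do not depend on the potential or on the coordinates, and
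Lemma \ref{continue} will show that they do not depend on $x$. They are
unchanged when $g$ is multiplied by a positive constant, and they do not
increase on passing to a complex submanifold.

2. If \eqref{squares} holds near $x$ then $C(x)$ is a Gram matrix of vectors
in $\C^{p,q}$, so that the rank is at most $p+q$ and the index at most $q$.
A flat metric has rank $n$ and index $0$.

3. There are coordinates centred at $x$, unique up to a unitary map, in which
$C(x)_{\alpha\beta}=\delta_{\alpha\beta}$ whenever $|\alpha|=1$ or
$|\beta|=1$. These are the \emph{Bochner coordinates} \cite{B,Ca}. In them
each entry of $C(x)$ is a universal polynomial in the components of $\Rm$
and its covariant derivatives at $x$. The block $|\alpha|=|\beta|=2$ is a
non-zero constant multiple of $\Rm(x)$, and its trace is a constant multiple
of the scalar curvature.

4. It follows from Note 3 that the conditions ``rank at most $r$'' and
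``index at most $\kappa$'' are preserved under smooth convergence.

\begin{lemma}\label{continue}
The rank and index of a real analytic K\"ahler metric on $M$ are the same at
all points. If the index is finite and $M$ is simply connected, then $M$ has
a full isometric immersion into a Pontryagin space whose dimension and index
are the rank and index of the metric. Moreover, every germ of a full
isometric immersion of $M$ into a Pontryagin space then extends to an
isometric immersion of $M$.
\end{lemma}

\begin{proof}
Choose coordinates centred at a given point in which the Taylor series of a
potential converges on a neighbourhood of the closed unit polydisc. Discard
the purely holomorphic and purely antiholomorphic terms. What remains is
$\langle Ae(z),e(z)\rangle$, where $e(z)=(z^\alpha)_{|\alpha|\ge1}\in\ell^2$
and $A$ is a compact Hermitian operator. Let $\Pi$ be the closure of the
range of $A$, and put
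$$
[a,b]=\langle(\sgn A)a,b\rangle,\qquad F(z)=|A|^{1/2}e(z).
$$
Then $[F,F]$ is a potential. At any point $y$ of the polydisc the
derivatives of $e$ of positive order span a dense subspace of $\ell^2$.
Hence the vectors $\partial^\alpha F(y)/\sqrt{\alpha!}$, $|\alpha|\geq 1$,
span a dense subspace of $\Pi$. Their Gram matrix is $C(y)$. The rank and
index at $y$ are therefore the dimension of $\Pi$ and the number of negative
eigenvalues of $A$. They are locally constant, and so constant.

Suppose the index is finite. We have just constructed a full isometric
immersion near each point. For any isometric immersion $F$ the kernel
$[F(z)-F(y),F(w)-F(y)]$ is determined near $(y,y)$ by $C(y)$. Hence two full
isometric immersions near $y$ differ by an affine isomorphism of the
Pontryagin spaces, and this isomorphism is unique. A germ of a full
isometric immersion can therefore be continued along every path, and the
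monodromy theorem completes the proof.
\end{proof}

In particular, a metric has finite rank if and only if it has a potential of
the form \eqref{squares} on some open set, and a metric of rank $n$ is flat.

\section{Flatness and the Wronskian}

\begin{theorem}\label{main}
Let $(M,g)$ be a complete Ricci-flat K\"ahler manifold. The following are
equivalent.
\begin{enumerate}
\item $g$ has finite rank;
\item $g$ has at most one negative square;
\item $g$ is flat.
\end{enumerate}
\end{theorem}

The theorem cannot be proved by formal manipulation of \eqref{MA} alone,
because it depends on the positivity of $g$.

\begin{example}\label{wave}
On $\C^2$ let $u=2\Re(z\bar w)+|z|^4$. The complex Hessian of $u$ has
determinant $-1$, so that $u$ defines an indefinite Ricci-flat metric of
finite rank. The geodesic equations are $\ddot z=0$ and
$\ddot w=-4\bar z\dot z^2$, and so all geodesics are defined for all time.
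However, the component $R_{z\bar zz\bar z}$ of the curvature is a non-zero
constant.
\end{example}

By Note 2, (3) implies (1) and (2). We prove the converse implications
together, and we begin with the lemma which uses these hypotheses. By a
\emph{curvature invariant} we mean a real polynomial in the components of
$\Rm$ and of finitely many of its covariant derivatives which does not
depend on the unitary frame. It defines a function on every K\"ahler
manifold of the given dimension.

\begin{lemma}\label{wronskian}
Let $(M,g)$ be a simply connected Ricci-flat K\"ahler manifold which is not
flat, and suppose that $g$ has finite rank or index at most $1$. There is a
curvature invariant $\Phi$ which vanishes for flat metrics and which
satisfies, on $M$,
$$
\Phi\ge0,\qquad \Delta\Phi\ge0,\qquad \Phi\not\equiv0.
$$
\end{lemma}

\begin{proof}
Let $F:M\to\Pi$ be a full isometric immersion and let $\kappa$ be the index.
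Put $e_\alpha=\partial^\alpha F/\sqrt{\alpha!}$, and let $S_j(x)$ be the
span of the $e_\alpha(x)$ with $1\le|\alpha|\le j$. This space does not
depend on the coordinates. We claim that there is an integer $k$ such that,
for $x$ in a dense open set,
\begin{equation}\label{saturate}
\begin{gathered}
\dim S_{k-1}(x)>n,\text{ and }S_{k-1}(x)\text{ contains}\\
\text{a negative definite subspace of dimension }\kappa.
\end{gathered}
\end{equation}
If the rank is finite then it exceeds $n$, since $g$ is not flat. For some
$k$ we have $S_{k-1}(x)=\Pi$ at one point, and hence outside a proper
analytic set. If instead $\kappa\le1$, take $k=3$. By analyticity
$\Rm\neq0$ on a dense open set. There, by Note 3, the block
$|\alpha|=|\beta|=2$ of $C(x)$ in Bochner coordinates is non-zero and has
trace zero. Hence $S_2(x)$ contains a negative vector as well as the
positive definite space $S_1(x)$. This proves the claim.

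Let $U$ be the dense open set on which \eqref{saturate} holds and
$\dim S_{k-1}$, $\dim S_k$ take their maximal values $m$, $r$. Then $r>n$.
For a set $I$ of $r$ multi-indices of lengths between $1$ and $k$, put
$$
T_I=\bigwedge_{\alpha\in I}e_\alpha\in\textstyle\bigwedge^r\Pi,
\qquad \displaystyle w(I)=\sum_{\alpha\in I}|\alpha|.
$$
Let $w$ be the least value of $w(I)$ for which $T_I\not\equiv0$. Under a
change of coordinates the derivatives of order $j$ transform as a symmetric
tensor, modulo derivatives of lower order. Thus the $T_I$ transform
tensorially, modulo those $T_J$ for which $w(J)<w(I)$. It follows that $w$
is independent of the chart and that $(T_I)_{w(I)=w}$ is a holomorphic
section of $E\otimes\bigwedge^r\Pi$, where $E$ is the summand of weight $w$
in
$$
{\textstyle\bigwedge^r}\bigl(T^*M\oplus\operatorname{Sym}^2T^*M\oplus\dots
\oplus\operatorname{Sym}^kT^*M\bigr).
$$
We give $E$ the metric induced by $g$, with the convention that the
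monomials $z^\alpha/\sqrt{\alpha!}$ are orthonormal in coordinates which are
unitary at the point in question.

Let $C_I$ be the principal submatrix of $C(x)$ indexed by $I$, computed in
Bochner coordinates, and define
\begin{equation}\label{Phi}
\Phi=(-1)^\kappa\sum_{w(I)=w}\det C_I
=(-1)^\kappa\sum_{w(I)=w}[T_I,T_I].
\end{equation}
The first sum makes sense for any K\"ahler metric. It is the trace of the
compression of $\bigwedge^rC(x)$ to a unitarily invariant summand, and so by
Note 3 it is a curvature invariant. It vanishes for flat metrics because
$r>n$.

Now fix $x\in U$. Choose a holomorphic frame $v_1,\dots,v_r$ of $S_k$ near
$x$ such that $v_1,\dots,v_m$ is a frame of $S_{k-1}$. By \eqref{saturate}
both spaces are non-degenerate, and we can arrange that
$[v_a,v_b]=\epsilon_a\delta_{ab}$ at $x$, where $\epsilon_a=\pm1$ and
$\epsilon_a=1$ for $a>m$. Let $G$ be the matrix $\bigl([v_a,v_b]\bigr)$; its
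determinant has sign $(-1)^\kappa$. We have
$T_I=s_I\,v_1\wedge\dots\wedge v_r$, where $s=(s_I)_{w(I)=w}$ is a local
holomorphic section of $E$ which is not identically zero. Thus
$$
\Phi=|s|^2\,|\det G| .
$$
Since $g$ is Ricci-flat, the curvature of $E$ has zero trace with respect to
$g$. Bochner's formula and the Cauchy--Schwarz inequality then show that
$\log|s|^2$ is subharmonic where $s\ne0$.

Let $\partial$ be differentiation in any complex direction, and let $\pi$ be
the projection onto the orthogonal complement of $S_k(x)$ with respect to
$[\cdot,\cdot]$. At $x$ we have
\begin{align*}
\partial\bar\partial\log|\det G|
&=\sum_a\epsilon_a\Bigl([\partial v_a,\partial v_a]
-\sum_b\epsilon_b\bigl|[\partial v_a,v_b]\bigr|^2\Bigr)\\
&=\sum_a\epsilon_a[\pi\partial v_a,\pi\partial v_a].
\end{align*}
For $a\le m$ the vector $\partial v_a$ lies in $S_k$, and so the
corresponding term is zero. For $a>m$ we have $\epsilon_a=1$, and the range
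of $\pi$ is positive definite by \eqref{saturate}. The sum is therefore
non-negative. Consequently $\Phi>0$ and $\Delta\log\Phi\ge0$ on a dense open
subset of $M$. Since $\Phi$ is smooth, the inequalities $\Phi\ge0$ and
$\Delta\Phi\ge0$ hold everywhere.
\end{proof}

We next need to take limits without any lower bound on the injectivity
radius. Call a sequence $(M_i,g_i,x_i)$ of pointed Ricci-flat K\"ahler
manifolds of dimension $n$ \emph{admissible} if there are $R_i\to\infty$
such that the closed ball of radius $R_i$ about $x_i$ is compact and
$|\Rm|\le1$ on it. Each covariant derivative of $\Rm$ is then bounded on the
ball of radius $R_i-1$ by a constant depending only on its order and on $n$.
This is the local derivative estimate of Shi \cite{S}, applied to a
stationary Ricci flow.

Let $y_i\in M_i$ be points at bounded distance from $x_i$. Pull back the
metric and complex structure by the exponential map to the unit ball of the
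tangent space at $y_i$, which contains no conjugate points, and identify
these balls by means of unitary frames. The Jacobi equation gives uniform
bounds for the metrics, their inverses and all their derivatives, and the
complex structures are parallel. Hence a subsequence converges smoothly on
compact sets to a Ricci-flat K\"ahler structure on the unit ball $B$. We
call $B$ a \emph{limit ball} of the sequence. All geodesics of unit speed
from its centre are defined on $[0,1)$. Its germ at any other point $p$ is
the central germ of another limit ball, obtained by using the points
$\exp_{y_i}p$.

The sequence may collapse, so that the usual compactness theorems do not
provide a limit manifold. When the index is finite we can assemble one
inside a Pontryagin space.

\begin{lemma}\label{assemble}
Let $B_0$ be a limit ball of an admissible sequence, and suppose that $B_0$
has finite index. There is a complete simply connected K\"ahler manifold $N$
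such that the central germ of $B_0$ is a germ of $N$, and every germ of $N$
is the central germ of some limit ball of the sequence.
\end{lemma}

\begin{proof}
Let $F_0:B_0\to\Pi$ be a full isometric immersion. Let $\mathcal S$ be the
set of all germs, at all points of $\Pi$, of $n$-dimensional complex
submanifolds on which the induced metric is positive definite. Take the
submanifolds themselves as charts. The space $\mathcal S$ is Hausdorff.
Indeed, if two submanifolds through $a\in\Pi$ have common germs at points
tending to $a$, then they have the same tangent space at $a$. They are
graphs over this space, and so they agree near $a$ by the identity theorem.
Let $N$ be the component of $\mathcal S$ which contains the germ $\xi_0$
defined by $F_0$ at the centre. Then $N$ is a K\"ahler manifold and the
natural map $N\to\Pi$ is a full isometric immersion.

Call $\xi\in N$ \emph{good} if the germ of $N$ at $\xi$ is the central germ
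of a limit ball $B$. In that case the map $N\to\Pi$ gives a germ of a full
isometric immersion of $B$. By Lemma \ref{continue} it extends to $B$, and
the extension lifts to a holomorphic local isometry $B\to N$ which takes the
centre to $\xi$. Hence every geodesic of unit speed from a good point is
defined on $[0,1)$ and consists of good points. Since $\xi_0$ is good, every
geodesic from $\xi_0$ is defined for all time and consists of good points.
By the Hopf--Rinow theorem $N$ is complete and all its points are good.
Finally, replace $N$ by its universal cover.
\end{proof}

\begin{lemma}\label{split}
Let $N$ be a complete Ricci-flat K\"ahler manifold with $|\Rm|\le1$, and let
$\gamma$ be a ray in $N$. Every limit ball formed at the points $\gamma(i)$
carries a non-zero parallel vector field.
\end{lemma}

\begin{proof}
Consider the $1$-Lipschitz functions
$$
b_i^-=\dist(\gamma(0),\cdot)-i,\qquad b_i^+=\dist(\gamma(2i),\cdot)-i.
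$$
Both vanish at $\gamma(i)$, and their sum is non-negative. By Laplacian
comparison, $\Delta b_i^\pm\le(2n-1)/(i-1)$ in the sense of distributions on
the unit ball about $\gamma(i)$. Pull them back by the exponential map and
pass to a subsequence. We obtain $1$-Lipschitz superharmonic functions
$b^\pm$ on the limit ball, whose sum is non-negative and vanishes at the
centre. By the minimum principle the sum is zero, and so $b^-$ is harmonic.
Along the limit of the geodesics $t\mapsto\gamma(i+t)$ we have $b^-=t$.
Hence $|\nabla b^-|^2$ attains its maximum value $1$ at the centre. But
$\Delta|\nabla b^-|^2=2|\nabla^2b^-|^2$ by Bochner's formula. Thus
$|\nabla b^-|$ is constant and $\nabla b^-$ is parallel.
\end{proof}

The last lemma is the usual selection of points of almost maximal curvature
\cite{Ha}.

\begin{lemma}\label{pick}
Let $(M_i,g_i,x_i)$ be pointed Ricci-flat K\"ahler manifolds of dimension
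$n$. Suppose that the closed ball of radius $\rho_i$ about $x_i$ is compact
and that $\rho_i^2|\Rm|(x_i)\to\infty$. There are $y_i\in M_i$ and
$\lambda_i\ge|\Rm|(x_i)$ such that $(M_i,\lambda_ig_i,y_i)$ is admissible
and the rescaled metrics have $|\Rm|=\frac14$ at $y_i$.
\end{lemma}

\begin{proof}
Let $y_i$ maximize $|\Rm|(y)\,(\rho_i-\dist(x_i,y))^2$ on the ball. Put
$\lambda_i=4|\Rm|(y_i)$ and $\tau_i=\frac12(\rho_i-\dist(x_i,y_i))$. Then
$|\Rm|\le\lambda_i$ on the ball of radius $\tau_i$ about $y_i$, and
$\lambda_i\tau_i^2\ge\rho_i^2|\Rm|(x_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that (1) or (2) holds. We use induction on $n$, the case $n=1$ being
trivial. Assume that $g$ is not flat.

Apply Lemma \ref{pick} with $M_i=M$, $\rho_i=i$ and a fixed point at which
$\Rm\neq0$. By Note 4 the limit balls of the resulting sequence satisfy the
same hypothesis (1) or (2) as $M$, and a limit ball formed at the points
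$y_i$ is not flat. In view of Lemma \ref{assemble} we may therefore assume
that $M$ is simply connected and that $|\Rm|\le1$.

Let $\Phi$ be given by Lemma \ref{wronskian}. All the derivatives of $\Rm$
are bounded, and so $\sigma=\sup_M\Phi$ is finite and positive. Choose
$x_i\in M$ such that $\Phi(x_i)\to\sigma$, and apply Lemma \ref{assemble} to
a limit ball formed at these points. We obtain a complete simply connected
Ricci-flat manifold $N$ with $|\Rm|\le1$ which again satisfies (1) or (2).
Every germ of $N$ is a smooth limit of germs of $M$, so that
$\Phi\le\sigma$ and $\Delta\Phi\ge0$ on $N$. Since $\Phi$ takes the value
$\sigma$ on $N$, the maximum principle gives
$$
\Phi\equiv\sigma\quad\text{on }N.
$$

By Lemma \ref{continue}, $N$ has non-constant holomorphic functions. It is
therefore not compact, and it contains a ray $\gamma$. Let $B$ be a limit
ball formed at the points $\gamma(i)$. Then $\Phi=\sigma$ on $B$, and so $B$
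is not flat. Apply Lemma \ref{assemble} to $B$ to obtain a complete simply
connected manifold $N'$. By Lemma \ref{split} there is a non-zero parallel
vector field $V$ near a point of $N'$. It extends to $N'$, which is real
analytic and simply connected. The field $JV$ is also parallel, and so de
Rham's theorem gives a K\"ahler splitting
$$
N'=\C\times M'.
$$
The factor $M'$ is complete, Ricci-flat and of dimension $n-1$, and it
satisfies (1) or (2) by Notes 1 and 4. By the inductive hypothesis $M'$ is
flat. Hence $N'$ and $B$ are flat, a contradiction.
\end{proof}

The theorem has a quantitative form which applies to incomplete metrics.

\begin{theorem}\label{estimate}
For each $n$ and $r$ there is a constant $K$ with the following property.
Let $g$ be a Ricci-flat K\"ahler metric in dimension $n$ which has rank at
most $r$ or index at most $1$. If the closed ball of radius $\rho$ about $x$
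is compact, then
$$
|\Rm|(x)\le K\rho^{-2}.
$$
\end{theorem}

\begin{proof}
Otherwise there is a sequence to which Lemma \ref{pick} applies, and we may
suppose that all its terms satisfy the same one of the two hypotheses.
Note 4 and Lemma \ref{assemble} then give a complete Ricci-flat manifold
which satisfies that hypothesis and has $|\Rm|=\frac14$ at one point. This
contradicts Theorem \ref{main}.
\end{proof}

For a polynomial potential the rank is bounded in terms of $n$ and the
degree, so that $K$ does not depend on the coefficients.

\section{Ricci-flat submanifolds of indefinite space forms}

We can now list the complete Ricci-flat K\"ahler submanifolds of $\C^{p,q}$.
They are all of the kind seen in Example \ref{null}. A subspace is called
\emph{neutral} if the form $[\cdot,\cdot]$ vanishes identically on it.

\begin{theorem}\label{classify}
Let $\Pi$ be $\C^{p,q}$ or a Pontryagin space of index $1$, let $M$ be a
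complete Ricci-flat K\"ahler manifold, and let $F:M\to\Pi$ be an isometric
immersion. Then $M$ is holomorphically isometric to $\C^n$, and with this
identification
$$
F(z)=a+Lz+\phi(z).
$$
Here $a\in\Pi$, $L$ is a linear isometry, and $\phi$ is a holomorphic map
into a neutral subspace orthogonal to the range of $L$. Conversely, every
map of this form is an isometric immersion of $\C^n$.
\end{theorem}

\begin{proof}
By Note 2 and Theorem \ref{main}, the universal cover of $M$ is flat $\C^n$.
Lift $F$ to it, and put $a=F(0)$, $L=dF(0)$ and $\phi(z)=F(z)-a-Lz$. The
functions $[F(z)-a,F(z)-a]$ and $|z|^2$ are potentials for the same metric,
and neither has purely holomorphic or antiholomorphic terms. They are
therefore equal, and polarization gives
$$
[F(z)-a,F(w)-a]=\langle z,w\rangle .
$$
Differentiating at $w=0$, and then at $z=0$, we find that
$$
[F(z)-a,Lw]=\langle z,w\rangle=[Lz,Lw].
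$$
Hence $[\phi(z),Lw]=0$ and $[\phi(z),\phi(w)]=0$. The same identity shows
that the lift of $F$ is injective, so that the covering is trivial. The
converse is immediate.
\end{proof}

Loi and Mossa \cite{LM} prove that a K\"ahler--Ricci soliton which has an
isometric immersion into $\C^{p,q}$ is Ricci-flat. Thus, for
$\Pi=\C^{p,q}$, Theorem \ref{classify} describes all the complete Einstein
submanifolds and all the complete solitons as well.

\begin{corollary}\label{poly}
Let $u$ be a plurisubharmonic solution of \eqref{MA} on $\C^n$ which has the
form \eqref{squares} with entire $f_a$, and suppose that its metric is
complete. Then
$$
u=|\Psi|^2+\Re h,
$$
where $h$ is entire and $\Psi$ is an automorphism of $\C^n$ whose components
lie in the linear span of $1$ and the $f_a$. In particular, if $u$ is a real
polynomial then $\Psi$ and $h$ are polynomial.
\end{corollary}

\begin{proof}
Apply Theorem \ref{classify} to $F=(f_a)$, and let $\Psi$ be the resulting
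isometry onto flat $\C^n$. Then $\langle\Psi,w\rangle=[F-a,Lw]$ for all
$w\in\C^n$, and $u-|\Psi|^2$ is pluriharmonic. A real polynomial has the
form \eqref{squares} with polynomial $f_a$, as one sees by diagonalizing its
Hermitian matrix of coefficients.
\end{proof}

Infinitely many terms of each sign can be allowed if the negative part does
not grow too fast.

\begin{corollary}\label{growth}
Let $(M,g)$ be a complete Ricci-flat K\"ahler manifold with a potential
$\|f\|^2-\|h\|^2$, where $f,h:M\to\ell^2$ are holomorphic. If $|dh|_g$ is
bounded by a polynomial in the distance from a fixed point, then $g$ is
flat.
\end{corollary}

\begin{proof}
Taking the trace with respect to $g$ gives $|df|_g^2=n+|dh|_g^2$. Thus the
components of $f$ and $h$ are harmonic functions of polynomial growth of one
fixed degree. By the theorem of Colding and Minicozzi \cite{CM}, on a
complete manifold of non-negative Ricci curvature such functions form a
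finite-dimensional space. Hence $g$ has finite rank.
\end{proof}

It remains to consider the indefinite projective and hyperbolic spaces. A
submanifold of one of these has local potentials
\begin{equation}\label{log}
u=b^{-1}\log\bigl(|f_1|^2+\dots+|f_p|^2-|f_{p+1}|^2-\dots-|f_{p+q}|^2\bigr),
\end{equation}
where $b$ is a non-zero real number and the expression in brackets is
positive. Hulin \cite{Hu2} showed that ordinary projective space has no
compact Ricci-flat K\"ahler submanifold. The last paragraph of the following
proof adapts her use of the volume form in Bochner coordinates.

\begin{theorem}\label{forms}
No complete Ricci-flat K\"ahler manifold of positive dimension has a
potential of the form \eqref{log} on a non-empty open set.
\end{theorem}

\begin{proof}
Suppose that $(M,g)$ has such a potential. We may assume that $M$ is simply
connected. Repeat the proof of Lemma \ref{continue} with the whole Taylor
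matrix of $e^{bu}$ in place of $C(x)$. A change of potential multiplies
$e^{bu}$ by the squared modulus of a non-vanishing holomorphic function. We
find that this matrix has the same finite rank $r$ at every point. Near each
point $e^{bu}=[F,F]$, where $F$ is holomorphic and its values span a
Pontryagin space of dimension $r$. The map $F$ is unique up to a linear
isometry and a non-vanishing holomorphic factor, and so by monodromy the
local maps define a holomorphic map of $M$ into $\mathbb P^{r-1}$. We shall
write $D$ for the potential at a point which has no purely holomorphic or
antiholomorphic terms, expressed in Bochner coordinates.

We claim that the curvature of $M$ is bounded. If it is not, Lemma
\ref{pick} with $\rho_i=1$ gives an admissible sequence
$(M,\lambda_ig,y_i)$ with $\lambda_i\to\infty$, and a limit ball $B$ at the
points $y_i$ which is not flat. Let $D_i$ be the potential of $\lambda_ig$
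at $y_i$. The Taylor matrix of
$$
\frac{\lambda_i}{b}\bigl(e^{bD_i/\lambda_i}-1\bigr)
$$
has rank less than $r$, and by Note 3 it converges entrywise to the Taylor
matrix of the potential of $B$. Thus $B$ has finite rank. Lemma
\ref{assemble} and Theorem \ref{main} now show that $B$ is flat, and this
contradiction proves the claim. After rescaling, which only changes $b$, we
have $|\Rm|\le1$.

Suppose that $M$ is not compact, and let $B$ be a limit ball formed along a
ray. At the centre of $B$ the Taylor matrix of $e^{bD}$ has rank at most
$r$. By Lemma \ref{split}, $B$ is locally a K\"ahler product with a flat
disc, and on that disc $e^{bD}=e^{b|z|^2}$. This function has a Taylor
matrix of infinite rank, which is a contradiction.

Hence $M$ is compact. Being simply connected and Ricci-flat, it has a
parallel holomorphic $n$-form $\Theta$, which we can normalize so that
locally $\Theta=\theta\,dz_1\wedge\dots\wedge dz_n$ and
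$\det[g_{i\bar j}]=|\theta|^2$. Fix a point $y$, together with coordinates
and a choice of $F$ near $y$, and put
$$
\psi_j(x)=\frac{[F(x),\partial_jF(y)]}{b\,[F(x),F(y)]},
\qquad 1\le j\le n.
$$
These are meromorphic functions on $M$. For $x$ near $y$ the derivative
$\partial_i\psi_j(x)$ is the polarization of $g_{i\bar j}$ at $(x,y)$. On
polarizing the identity $\det[g_{i\bar j}]=|\theta|^2$ we obtain
$$
d\psi_1\wedge\dots\wedge d\psi_n=\overline{\theta(y)}\,\Theta
$$
near $y$, and hence everywhere off the poles of the $\psi_j$. The
meromorphic map $\psi=(\psi_1,\dots,\psi_n)$ from the compact manifold $M$
to $\mathbb P^n$ is therefore dominant, so that its values off the poles
cover almost all of $\C^n$. It follows that the integral of
$|d\psi_1\wedge\dots\wedge d\psi_n|^2$ is infinite. But the integral of
$|\Theta|^2$ over $M$ is finite. This contradiction completes the proof.
\end{proof}

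\end{document}
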